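\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\gs}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the hermitian and symplectic Anzahl theorems for trivially intersecting subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be an arbitrary subspace of a finite non-degenerate hermitian or symplectic space. The number of non-singular subspaces of a given dimension that meet $\pi$ trivially and have a non-singular span with $\pi$ was found in ``De Boeck, Van de Voorde (Linear Algebra Appl., 2024)'', by a separate long induction for each type of form. In this paper, we obtain both formulae, for all parameters, from one short argument. Comparing a random update of a Gram matrix with a random bordering of it gives a two-term recursion, and this recursion is Pascal's rule for Gaussian binomial coefficients.
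\end{abstract}

\section{Introduction}

An \emph{Anzahl theorem} gives the number of subspaces of a finite vector space that are in a prescribed position. A basic example is Segre's count of the subspaces meeting a given subspace trivially \cite{segre}. When the space carries a form, one can also prescribe the restriction of the form to the subspace; the resulting numbers were determined by Wan and his students, see \cite{wan}.

A question that combines both kinds of condition arose in the design of recognition algorithms for classical groups: how often do two non-singular subspaces meet trivially and have a non-singular span? For complementary dimensions, Glasby, Niemeyer and Praeger \cite{gnp} gave a lower bound on this proportion, and Glasby, Ihringer and Mattheus \cite{gim} sharpened it using eigenvalues. Bounds for smaller dimensions are in \cite{gnp2}. De Boeck and Van de Voorde \cite{dv} then found the exact answer for hermitian and symplectic forms, allowing one of the two subspaces to be singular. They treated quadratic forms in odd characteristic in \cite{dv2}.

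The only proof of the hermitian and symplectic formulae known to us is the one in \cite{dv}. It counts incidences with non-singular subspaces of codimension $1$ (hermitian) or $2$ (symplectic). This leads to three-term recursions whose coefficients are assembled from Wan's numbers. For each type of form, several pages of calculation then verify that the announced sum satisfies the recursion.

Here we prove the same results, \cite[Theorems 3.7 and 4.7]{dv}, in a simpler way. We write down the Gram matrix of a random complement of the given subspace, and observe that the probability $p_{i,r,s}$ that it is invertible satisfies
\[
p_{i,r+1,s}=p_{i+1,r,s}+\frac{t^{i+s}}{q}\,p_{i,r,s}\:,
\]
with $t=-q^{-1}$ for hermitian forms and $t=q^{-2}$ for symplectic forms. One application of Pascal's rule solves this recursion. The argument works in every characteristic and needs only basic linear algebra; no earlier Anzahl theorem is assumed. The result is Theorem \ref{th:general}, which becomes Theorem \ref{th:hermitian} (hermitian) and Theorem \ref{th:symplectic} (symplectic) in the notation of \cite{dv}.

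Several ingredients are not new. The reduction to complementary subspaces in Theorem \ref{th:general} is taken from \cite{dv}. Lemmas \ref{lem:values} and \ref{lem:alpha} are classical (see \cite{taylor,wan}), and Lemma \ref{lem:beta} is \cite[Lemmas 3.4 and 4.4]{dv}; we include short proofs of all three. The number of invertible hermitian or alternating matrices, which we recover along the way, is in \cite{ch,macwilliams}. Bordering a matrix by a new row and column is a standard tool in rank enumeration, see for instance \cite{kn,llmpsz,macwilliams}. Our contribution is the comparison in Lemma \ref{lem:key} and the recursion it yields.

Section \ref{sec:prelim} sets up a common notation for the two types of form. Section \ref{sec:main} contains the whole proof, followed by the proportion studied in \cite{gim,gnp,gnp2}. In Sections \ref{sec:hermitian} and \ref{sec:symplectic} we substitute the hermitian and the symplectic value of $t$.

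\section{Preliminaries}\label{sec:prelim}

\subsection{Forms}

Throughout, $q$ is a prime power and $f$ is a hermitian or a symplectic (alternating) form on a finite-dimensional vector space over $\F$, linear in its first argument. We handle the two cases together by means of the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccccc}
 & \F & \overline{x} & d & \eps & J & t & Q\\\hline
\text{hermitian} & \F_{q^2} & x^{q} & 1 & 1 & (1) & -q^{-1} & q^{2}\\
\text{symplectic} & \F_{q} & x & 2 & -1 & \left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right) & q^{-2} & q^{4}
\end{array}
\]
In both cases $J^{-1}=\eps J$, and $Q$ is the number of $d\times d$ matrices over $\F$. We write $X^{*}=\overline{X}^{\,T}$, and $J_r$ is the block diagonal matrix with $r$ blocks $J$.

\begin{definition}
The \emph{radical} of a subspace $\pi$ consists of the vectors of $\pi$ that are orthogonal to all of $\pi$, and the \emph{rank} of $\pi$ is the codimension of the radical in $\pi$. We call $\pi$ \emph{$i$-singular} if its radical has dimension $i$, and \emph{non-singular} if $i=0$. The form is \emph{non-degenerate} if the whole space is non-singular.
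\end{definition}

\begin{definition}
A \emph{Gram matrix} is a hermitian matrix in the hermitian case, and an alternating matrix (skew-symmetric with zero diagonal) in the symplectic case. The Gram matrix \emph{of} vectors $v_1,\dots,v_m$ is $(f(v_a,v_b))_{a,b}$.
\end{definition}

The Gram matrices of a given order form an additive group. If $C$ is one of them, then $C^{*}=\eps C$, and every product $XCX^{*}$ is again a Gram matrix. The Gram matrices of order $d$ are the matrices $cJ$ with $c\in\F_q$. A subspace is non-singular precisely when the Gram matrix of a basis is invertible; the empty matrix counts as invertible.

We use the following textbook facts about forms (see \cite{taylor}).
\begin{itemize}
\item The rank of a subspace is a multiple $dr$ of $d$, and every complement of its radical has a basis with Gram matrix $J_r$.
\item If $U$ is a non-singular subspace of $W$, then $W=U\oplus(U^{\perp}\cap W)$.
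\item If $f$ is non-degenerate on $V$, then $\pi\mapsto\pi^{\perp}$ is an inclusion-reversing involution with $\dim\pi+\dim\pi^{\perp}=\dim V$. Both $\pi$ and $\pi^{\perp}$ have radical $\pi\cap\pi^{\perp}$.
\end{itemize}
We also use two facts about matrices. If $A$ is invertible, then $\left(\begin{smallmatrix}A&B\\B'&D\end{smallmatrix}\right)$ is invertible if and only if the \emph{Schur complement} $D-B'A^{-1}B$ of $A$ is, and likewise with the roles of $A$ and $D$ exchanged. The determinant of an alternating matrix of even order is the square of its Pfaffian $\Pf$, which can be expanded along the last column.

\subsection{Some useful functions}

\begin{definition}
For integers $0\leq a\leq b$ and a real number $x\neq\pm1$ we put
\[
\gs{b}{a}{x}=\prod_{h=0}^{a-1}\frac{1-x^{b-h}}{1-x^{a-h}}\qquad\text{and}\qquad P_a=\prod_{h=0}^{a-1}\left(1-\frac{t^{h}}{q}\right).
\]
Empty products equal $1$, and $\gs{b}{a}{x}=0$ if $a<0$ or $a>b$.
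\end{definition}

We have $\gs{b}{a}{x}=\gs{b}{b-a}{x}$. Apart from this symmetry, the only identity we need is Pascal's rule
\begin{equation}\label{eq:pascal}
\gs{r+1}{m}{t}=t^{m}\gs{r}{m}{t}+\gs{r}{m-1}{t}\:.
\end{equation}

\section{The two cases together}\label{sec:main}

\subsection{Proof of the main result}

We keep the names used in \cite{dv} for the numbers to be determined.

\begin{definition}
Let $f$ be non-degenerate on an $n$-dimensional space $V$, and let $\pi$ be an $i$-singular $j$-space of $V$.
\begin{itemize}
\item $\beta_{i,j,n,k}$ counts the non-singular $k$-spaces of $V$ that contain $\pi$.
\item $\gamma_{i,j,n,k}$ counts the non-singular $k$-spaces $\sigma$ of $V$ for which $\sigma\cap\pi=0$ and $\pi+\sigma$ is non-singular.
\end{itemize}
\end{definition}

The proofs below apply to each $\pi$ separately, and so show that these numbers depend only on the indices. All random choices are uniform, and independent of each other. We begin with three easy counts.

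\begin{lemma}\label{lem:values}
Let $C$ be a Gram matrix of rank $dr$, let $Y$ be a random matrix with $d$ rows and as many columns as $C$, and let $c\in\F_q\setminus\{0\}$. Then $YCY^{*}=cJ$ with probability $(1-t^{r})/q$.
\end{lemma}
\begin{proof}
After a change of basis, $C$ is $J_r$ padded with zeros. Then $YCY^{*}=(\xi_1+\dots+\xi_r)J$ with independent $\xi_h$. Each $\xi_h$ is the norm of a random element of $\F_{q^2}$ (hermitian) or the determinant of a random $2\times2$ matrix over $\F_q$ (symplectic). It takes each non-zero value with probability $(q+1)/q^2$ or $(q^3-q)/q^4$, respectively. Both equal $(1-t)/q$, so $\xi_h=0$ with probability $(1-t)/q+t$. The required probability $u_r$ therefore satisfies $u_r=(1-t)/q+tu_{r-1}$ and $u_0=0$, whence $u_r=(1-t^r)/q$.
\end{proof}

\begin{lemma}\label{lem:alpha}
A space $W$ of dimension $dw$ and rank $dr$ has $Q^{\ell(w-\ell)}\gs{r}{\ell}{t}$ non-singular $d\ell$-subspaces.
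\end{lemma}
\begin{proof}
We may assume $\ell\leq r$. We build the $d\ell$-tuples of vectors with Gram matrix $J_\ell$, adding $d$ vectors at a time. After $h$ steps, the vectors of $W$ orthogonal to those already chosen form a space of dimension $d(w-h)$ and rank $d(r-h)$. By Lemma \ref{lem:values}, the number of tuples is thus $\prod_{h=0}^{\ell-1}Q^{w-h}(1-t^{r-h})/q$. Each tuple is a basis of a non-singular $d\ell$-space, and the number of tuples in one such space is the same product with $w=r=\ell$. The quotient of the two products is the stated number.
\end{proof}

\begin{lemma}\label{lem:beta}
For $0\leq i\leq\min\{j,n-j\}$ and $0\leq k\leq n-j$ we have
\[
\beta_{di,dj,dn,d(j+k)}=Q^{k(n-j-k)}\gs{n-j-i}{n-j-k}{t}\:.
\]
\end{lemma}
\begin{proof}
Under $\perp$, the non-singular $d(j+k)$-spaces through $\pi$ correspond to the non-singular $d(n-j-k)$-subspaces of $\pi^{\perp}$. Since $\pi^{\perp}$ has dimension $d(n-j)$ and rank $d(n-j-i)$, Lemma \ref{lem:alpha} applies.
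\end{proof}

Next we count the non-singular complements of $\pi$. We first express their number in terms of a random matrix, and then find a recursion for that matrix.

\begin{definition}
Let $i,r,s\geq0$. Let $N_{i,s}$ be the group of Gram matrices of order $d(s+i)$ whose leading $ds\times ds$ block is zero. For a random $ds\times dr$ matrix $X$ and a random $E\in N_{i,s}$, put
\[
M_{i,r,s}=\begin{pmatrix}J_s+XJ_rX^{*}&0\\0&0\end{pmatrix}+E\:.
\]
We denote by $p_{i,r,s}$ the probability that $M_{i,r,s}$ is invertible.
\end{definition}

In words, $M_{i,r,s}$ has leading block $J_s+XJ_rX^{*}$ and is otherwise a uniformly random Gram matrix.

\begin{lemma}\label{lem:model}
For $0\leq i\leq\min\{j,k\}$ we have $\gamma_{di,dj,d(j+k),dk}=Q^{jk}\,p_{i,j-i,k-i}$.
\end{lemma}
\begin{proof}
Put $r=j-i$, $s=k-i$ and $R=\pi\cap\pi^{\perp}$. Write $\pi=R\oplus U$ and $\pi^{\perp}=R\oplus W$, and fix bases of $U$ and $W$ with Gram matrices $J_r$ and $J_s$. Extend the basis $w_1,\dots,w_{ds}$ of $W$ to a basis $w_1,\dots,w_{dk}$ of a complement of $\pi$. Every complement of $\pi$ has exactly one basis of the form
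\[
v_a=w_a+u_a+z_a\qquad(u_a\in U,\ z_a\in R,\ 1\leq a\leq dk)\:,
\]
and all $Q^{jk}$ choices of the $u_a$ and $z_a$ give a complement. Choose them at random. As $R$ is orthogonal to $\pi$, the Gram matrix of the $v_a$ is
\[
G+Y+\eps Y^{*},\qquad\text{where}\quad G=\big(f(w_a+u_a,w_b+u_b)\big)_{a,b}\quad\text{and}\quad Y=\big(f(z_a,w_b)\big)_{a,b}\:.
\]
Since $W$ is orthogonal to $U$, the leading $ds\times ds$ block of $G$ is $J_s+XJ_rX^{*}$, where the rows of $X$ are the coordinate vectors of $u_1,\dots,u_{ds}$.

The space $R$ is orthogonal to $\pi\oplus W$, so the first $ds$ columns of $Y$ vanish. The map $z\mapsto(f(z,w_b))_{b>ds}$ from $R$ to $\F^{di}$ is injective, because a vector in its kernel is orthogonal to all of $V$. Hence it is bijective, and the last $di$ columns of $Y$ are uniformly random and independent of the $u_a$. The additive map $Y\mapsto Y+\eps Y^{*}$ sends the matrices of this shape onto $N_{i,s}$; for hermitian diagonal entries this is the surjectivity of the trace $\F_{q^2}\to\F_q$. So, for fixed $u_a$, the Gram matrix of the $v_a$ is uniform on $G+N_{i,s}$. It is therefore distributed as $M_{i,r,s}$.
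\end{proof}

The next lemma is the key step. It compares two ways of modifying a Gram matrix: adding a random term of rank at most $d$, and adding a random border of width $d$.

\begin{lemma}\label{lem:key}
Let $C$ be a fixed Gram matrix of order $dk$. For a random $dk\times d$ matrix $Z$ and a random $c\in\F_q$, put
\[
C_c=\begin{pmatrix}C&Z\\\eps Z^{*}&cJ\end{pmatrix}.
\]
Then
\[
\Pr\left(C+ZJZ^{*}\text{ is invertible}\right)-\Pr\left(C_c\text{ is invertible}\right)=
\begin{cases}t^{k}/q&\text{if $C$ is invertible,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
The Schur complement of $-J$ in $C_{-1}$ is $C+ZJZ^{*}$. So we are comparing $C_{-1}$ with $C_c$ for random $c$.

The determinant (hermitian) or Pfaffian (symplectic) of $C_c$ has degree at most one in $c$, and the coefficient of $c$ is $\det C$ or $\Pf C$, respectively. If $C$ is not invertible, the value of $c$ is thus irrelevant, and the difference is $0$.

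If $C$ is invertible, write $Z=CY^{*}$, so that $Y$ is a uniformly random $d\times dk$ matrix. The Schur complement of $C$ in $C_c$ is $cJ-YCY^{*}$, which is a multiple of $J$. Hence $C_c$ fails to be invertible precisely when $YCY^{*}=cJ$. For random $c$ this has probability $1/q$. For $c=-1$ it has probability $(1-t^k)/q$, by Lemma \ref{lem:values}. The difference is $t^k/q$.
\end{proof}

\begin{theorem}\label{th:complement}
For all $i,r,s\geq0$ we have
\[
p_{i,r,s}=\sum_{m=0}^{r}\gs{r}{m}{t}\left(\frac{t^{i+s}}{q}\right)^{m}P_{i+r-m}\:.
\]
\end{theorem}
\begin{proof}
Take $C=M_{i,r,s}$, with $Z$ and $c$ as in Lemma \ref{lem:key}. The bordered matrix $C_c$ is distributed as $M_{i+1,r,s}$. For fixed $X$ and $Z$, the matrix $C+ZJZ^{*}$ is uniform on a coset of $N_{i,s}$, and its leading block is $J_s+(X\ Z_0)J_{r+1}(X\ Z_0)^{*}$, where $Z_0$ consists of the first $ds$ rows of $Z$. So $C+ZJZ^{*}$ is distributed as $M_{i,r+1,s}$. Averaging Lemma \ref{lem:key} over $C$ gives
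\begin{equation}\label{eq:recursion}
p_{i,r+1,s}=p_{i+1,r,s}+\frac{t^{i+s}}{q}\,p_{i,r,s}\:.
\end{equation}

We use induction on $r$, for all $i$ and $s$ at once. The Schur complement of $J_s$ in $M_{i,0,s}$ is a uniformly random Gram matrix of order $di$, being the lower right block minus a Gram matrix independent of it. The matrices $M_{i,0,0}$ and $M_{i,1,0}$ are also uniformly random Gram matrices of order $di$. Thus $p_{i,0,s}=p_{i,0,0}=p_{i,1,0}$, and \eqref{eq:recursion} with $r=s=0$ reads $p_{i+1,0,0}=(1-t^{i}/q)\,p_{i,0,0}$. Since $p_{0,0,0}=1$, we get $p_{i,0,s}=P_i$, which is the case $r=0$.

For the induction step, put $x=t^{i+s}/q$. By \eqref{eq:recursion}, the induction hypothesis and \eqref{eq:pascal},
\[
p_{i,r+1,s}=\sum_{m=0}^{r}\gs{r}{m}{t}(tx)^{m}P_{i+r+1-m}+\sum_{m=0}^{r}\gs{r}{m}{t}x^{m+1}P_{i+r-m}=\sum_{m=0}^{r+1}\gs{r+1}{m}{t}x^{m}P_{i+r+1-m}\:.\qedhere
\]
\end{proof}

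\begin{theorem}\label{th:general}
For $0\leq i\leq\min\{j,n-j\}$ and $0\leq k\leq n-j$ we have
\[
\gamma_{di,dj,dn,dk}=Q^{k(n-k)}\gs{n-j-i}{n-j-k}{t}\;\sum_{m=0}^{j-i}\gs{j-i}{m}{t}\left(\frac{t^{k}}{q}\right)^{m}P_{j-m}\:.
\]
\end{theorem}
\begin{proof}
We sort the spaces $\sigma$ according to $\tau=\pi+\sigma$. The non-singular $d(j+k)$-spaces $\tau\supseteq\pi$ are counted by Lemma \ref{lem:beta}. If $k<i$ there are none, and both sides vanish. Otherwise, by Lemma \ref{lem:model}, $\pi$ has $Q^{jk}p_{i,j-i,k-i}$ non-singular complements in each $\tau$. Multiply the two numbers and apply Theorem \ref{th:complement}.
\end{proof}

\subsection{The proportion of pairs with trivial intersection and non-singular span}

\begin{definition}
In a non-degenerate space of dimension $dn$, consider all pairs consisting of a non-singular $dj$-space and a non-singular $dk$-space. We write $\rho_{dj,dk,dn}$ for the proportion of these pairs that meet trivially and have a non-singular span.
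\end{definition}

The next statement is a common form of \cite[Theorems 3.9 and 4.9]{dv}.

\begin{theorem}
For $j,k\geq0$ with $j+k\leq n$ we have
\[
\rho_{dj,dk,dn}=\gs{n-j}{k}{t}\gs{n}{k}{t}^{-1}\sum_{m=0}^{j}\gs{j}{m}{t}\left(\frac{t^{k}}{q}\right)^{m}P_{j-m}\:.
\]
\end{theorem}
\begin{proof}
Divide the case $i=0$ of Theorem \ref{th:general} by the number $Q^{k(n-k)}\gs{n}{k}{t}$ of non-singular $dk$-spaces, given by Lemma \ref{lem:alpha}.
\end{proof}

\section{The hermitian case}\label{sec:hermitian}

It remains to check that Theorem \ref{th:general} agrees with the formulae as printed in \cite{dv}. The hermitian one uses the notation
\[
\varphi^{\pm}_{a,b}(q)=\prod_{h=a}^{b}\left(q^{h}\pm(-1)^{h}\right)\qquad\text{and}\qquad\gs{b}{a}{q}^{-}=\frac{\varphi^{-}_{b-a+1,b}(q)}{\varphi^{-}_{1,a}(q)}\:,
\]
where $\gs{b}{a}{q}^{-}=0$ unless $0\leq a\leq b$.

\begin{theorem}[{\cite[Theorem 3.7]{dv}}]\label{th:hermitian}
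Let $f$ be a non-degenerate hermitian form on $\F_{q^2}^{n}$. For $0\leq i\leq\min\{j,n-j\}$ and $0\leq k\leq n-j$ we have
\begin{align*}
\gamma_{i,j,n,k}&=q^{(n-k-j)(k+i)+2jk-\binom{j+1}{2}}\gs{n-j-i}{n-k-j}{q}^{-}\varphi^{+}_{1,i}(q)\\
&\qquad\cdot\sum_{m=0}^{j-i}(-1)^{mk}\varphi^{+}_{i+1,j-m}(q)\gs{j-i}{m}{q}^{-}q^{\binom{m}{2}-m(k-i)}\:.
\end{align*}
\end{theorem}
\begin{proof}
For $t=-q^{-1}$ we have $\gs{b}{a}{t}=q^{-a(b-a)}\gs{b}{a}{q}^{-}$ and $P_a=q^{-\binom{a+1}{2}}\varphi^{+}_{1,a}(q)$. So the factor in front of the sum in Theorem \ref{th:general} is $q^{(n-k-j)(k+i)+2jk}\gs{n-j-i}{n-k-j}{q}^{-}$. The $m$-th summand is $(-1)^{mk}\varphi^{+}_{1,i}(q)\varphi^{+}_{i+1,j-m}(q)\gs{j-i}{m}{q}^{-}$ times $q$ to the power
\[
-m(j-i-m)-m(k+1)-\binom{j-m+1}{2}=-\binom{j+1}{2}+\binom{m}{2}-m(k-i)\:.\qedhere
\]
\end{proof}

\section{The symplectic case}\label{sec:symplectic}

Here \cite{dv} uses the notation $\chi_{a,b}(q)=\prod_{h=a}^{b}\left(q^{2h-1}-1\right)$.

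\begin{theorem}[{\cite[Theorem 4.7]{dv}}]\label{th:symplectic}
Let $f$ be a non-degenerate symplectic form on $\F_q^{2n}$. Then $\gamma_{i,j,2n,2k}=0$ whenever $i$ or $j$ is odd. For $0\leq i\leq\min\{j,n-j\}$ and $0\leq k\leq n-j$ we have
\begin{align*}
\gamma_{2i,2j,2n,2k}&=q^{2(k+i)(n-k-j)+j(4k-j)}\gs{n-j-i}{k-i}{q^2}\chi_{1,i}(q)\\
&\qquad\cdot\sum_{m=0}^{j-i}\chi_{i+1,j-m}(q)\gs{j-i}{m}{q^{2}}q^{m(2i-2k+m-1)}\:.
\end{align*}
\end{theorem}
\begin{proof}
The rank $j-i$ of an $i$-singular $j$-space is even. If $i$ or $j$ is odd, then $j+2k$ is therefore odd, and no $(j+2k)$-space is non-singular. This gives the first claim.

For $t=q^{-2}$ we have $\gs{b}{a}{t}=q^{-2a(b-a)}\gs{b}{a}{q^2}$ and $P_a=q^{-a^2}\chi_{1,a}(q)$. So the factor in front of the sum in Theorem \ref{th:general} is $q^{2(k+i)(n-k-j)+4jk}\gs{n-j-i}{k-i}{q^2}$. The $m$-th summand is $\chi_{1,i}(q)\chi_{i+1,j-m}(q)\gs{j-i}{m}{q^2}$ times $q$ to the power
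\[
-2m(j-i-m)-m(2k+1)-(j-m)^{2}=-j^{2}+m(2i-2k+m-1)\:.\qedhere
\]
\end{proof}

\end{document}
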